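\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\res}{\operatorname{res}}

\title[Mori dream elliptic surfaces without a section]{Mori dream elliptic surfaces of Kodaira dimension one without a section}
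\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi\colon X\to\PP^1$ be a relatively minimal complex projective elliptic surface with $\chi=\chi(\OO_X)\ge3$ and $k$ multiple fibers of arbitrary multiplicities. Let $n$ be its multisection index. Assume that the Jacobian of $\pi$ and the positions of the multiple fibers are very general, and that $(\chi,n)\ne(3,3)$. We prove that $X$ is a Mori dream surface if and only if $n\le2$ and $k\le3$. In all other cases the Mori cone is spanned by the fiber class and by a nef isotropic divisor which is not semiample. The proof degenerates $X$ to an isotrivial surface with $\chi$ Halphen surfaces attached. Semiampleness then forces a Riccati equation to have finite monodromy, and this leads to a contradiction.
\end{abstract}

\maketitle

\section{Introduction}

A Mori dream space in the sense of Hu and Keel \cite{HK00} is a variety whose birational geometry is controlled by a finitely generated Cox ring. A smooth projective surface with $h^1(\OO_X)=0$ has this property exactly when its Mori cone is rational polyhedral and all its nef divisors are semiample \cite[Corollary~2.6]{AHL10}. Much is known for rational surfaces and K3 surfaces \cite{AHL10,TVV11}. In Kodaira dimension one the systematic study is recent, and it starts from the following result of Laface, Li and Liu.

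\begin{theorem}[{\cite[Theorem~1.1]{LLL26}}]
Let $X\to\PP^1$ be a Jacobian elliptic surface with $\chi=\chi(\OO_X)\ge3$ and finite Mordell--Weil group, whose reducible fibers have types $I_{n_1},\dots,I_{n_s}$, with $s\ge1$. If $\sum n_i\le2\chi+3$, then $X$ is a Mori dream surface.
\end{theorem}

The same paper asks the following.

\begin{problem}[{\cite[Section~1]{LLL26}}]\label{prob:main}
Classify Mori dream surfaces of Kodaira dimension one.
\end{problem}

Laface and Li \cite{LL26a} showed that nef isotropic divisors on Jacobian surfaces can fail to be semiample, and in \cite{LL26b} they computed Cox rings of Jacobian surfaces. These works assume that there is a section, and the obstructions they find come from reducible fibers. In particular, a very general Jacobian elliptic surface with $\chi\ge3$ is a Mori dream surface.

For each $\chi$, however, the Jacobian surfaces form only one of infinitely many families of projective elliptic surfaces. In this paper we solve Problem~\ref{prob:main} for the very general members of these families when $\chi\ge3$, apart from one pair of numerical invariants.

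Let $\pi\colon X\to\PP^1$ be a relatively minimal projective elliptic surface over $\C$, not necessarily with a section, and let $F$ be a fiber. We assume that $\chi=\chi(\OO_X)\ge3$, so that $\kappa(X)=1$ and $h^1(\OO_X)=0$. The \emph{index} of $X$ is the least positive value of $H\cdot F$, where $H$ is a divisor. The Jacobian $J$ of $\pi$ has an equation $y^2=x^3+Ax+B$, with $A$ and $B$ binary forms of degrees $4\chi$ and $6\chi$. Let $b_1,\dots,b_k$ be the points under the multiple fibers. We call $(J,b_1,\dots,b_k)$ \emph{very general} if the coefficients of $A$ and $B$ and the coordinates of the $b_j$ are algebraically independent over $\Q$. This puts no condition on the multiplicities or on the class of $X$ in the Weil--Ch\^atelet group.

\begin{theorem}\label{thm:main}
Let $X$ be as above, of index $n$ and with $k\ge0$ multiple fibers. Assume that $(J,b_1,\dots,b_k)$ is very general and that $(\chi,n)\ne(3,3)$. Then the following statements hold.
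\begin{enumerate}
\item[(a)] $X$ is a Mori dream surface if and only if $n\le2$ and $k\le3$.
\item[(b)] If $n\ge3$ or $k\ge4$, then
\[
\NE(X)=\Nef(X)=\R_{\ge0}[F]+\R_{\ge0}[D],
\]
where $D^2=0$ and $h^0(X,\OO_X(lD))\le1$ for all $l\ge1$. In particular, $D$ is not semiample.
\end{enumerate}
\end{theorem}

The case $k=0$ reads as follows.

\begin{corollary}
Let $J$ be a very general Jacobian elliptic surface with $\chi\ge4$. An element of its Tate--Shafarevich group defines a Mori dream surface if and only if it has order at most two.
\end{corollary}

\begin{remark}
The closest earlier work known to us is Ottem's study of hypersurfaces in $\PP^1\times\PP^N$ \cite{Ott15}. It includes elliptic surfaces of index three in $\PP^1\times\PP^2$, and it disproves finite generation by specialization. Our specializations end on ruled surfaces of the kind used in Mumford's example \cite[Chapter~I, \S10]{Har70}. We also use the monodromy theorem of de Jong and Friedman \cite{dJF11}, orbifold nodes as in Abramovich--Vistoli \cite{AV02}, and the device of Ciliberto and Miranda \cite{CM11} by which a $(-1)$-curve on one component of a degeneration imposes a multiple point on the next.
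\end{remark}

Theorem~\ref{thm:main} says nothing about special members of the families, and our argument does not cover the following cases.

\begin{problem}
Decide whether $X$ is a Mori dream surface, for very general $(J,b_1,\dots,b_k)$, when $(\chi,n)=(3,3)$, and when $\chi=2$ and $k\ge1$.
\end{problem}

Section~\ref{sec:pre} describes the families and records a fact about ruled surfaces. The degeneration is constructed in Section~\ref{sec:deg}. Sections~\ref{sec:three} and~\ref{sec:two} treat the cases $n\ge3$ and $n\le2$, and the latter ends with the proof of Theorem~\ref{thm:main}.

\section{Elliptic surfaces with a given Jacobian}\label{sec:pre}

For the standard facts on elliptic surfaces used below we refer to \cite[Chapters~I and~II]{FM94}. The words ``almost all'' mean ``outside a set of measure zero''.

\subsection{Torsors and the isotropic class}
Fix $\chi\ge3$ and $k\ge0$. Let $U$ be the smooth irreducible variety of tuples $(A,B,b_1,\dots,b_k)$ such that $4A^3+27B^2$ is squarefree and the $b_j$ are distinct points where it does not vanish. Put $b=\{b_1,\dots,b_k\}$.

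Let $J[n]$ be the $n$-torsion of the smooth locus of $\pi_J\colon J\to\PP^1$. As a sheaf it is $\mathcal H/n\mathcal H$, where $\mathcal H=R^1\pi_{J*}\Z$. The lattice $\Lambda=H^1(\PP^1,\mathcal H)$ is the orthogonal complement of the zero section and the fiber in $H^2(J,\Z)$. It is even and unimodular, and it contains $2\chi-2$ orthogonal hyperbolic planes. There is an exact sequence
\[
0\longrightarrow\Lambda/n\Lambda\longrightarrow H^1(\PP^1\setminus b,J[n])\xrightarrow{\ (\res_j)\ }\bigoplus_jJ_{b_j}[n].
\]
As the tuple varies, the middle groups form a finite unramified cover $U_n\to U$.

Let $v\in U_n$, and let $m_j$ be the order of $\res_jv$. The torsor $v$ extends over the orbifold line with a point of order $m_j$ at each $b_j$. Twisting $J$ by it gives a relatively minimal projective elliptic surface $X_v$ with Jacobian $J$ and with a fiber of multiplicity $m_j$ over $b_j$. The closure of the torsor in $X_v$ is a divisor $T_v$ of degree $n^2$ on the fibers. Let
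\[
D_v=\tfrac1nT_v+cF,\qquad\text{with $c\in\Q$ chosen so that }D_v^2=0.
\]

Conversely, let $X$ have Jacobian $J$, index $n$, and no multiple fibers outside $b$. Choose $H$ with $H\cdot F=n$. Over $\PP^1\setminus b$, the smooth points $x$ of fibers such that $nx\sim H$ on the fiber form a $J[n]$-torsor $v$, and $X=X_v$. Since $\C(t)$ has trivial Brauer group, the class of $X$ in the Weil--Ch\^atelet group has order $n$. Hence $v$ has order exactly $n$.

\begin{definition}
A class $v\in U_n$ is \emph{obstructed} if $\kappa(X_v,D_v)\le0$.
\end{definition}

\begin{lemma}\label{lem:spread}
If a connected component of $U_n$ contains an obstructed class, then almost all its points are obstructed.
\end{lemma}

\begin{proof}
Over a small ball in $U_n$, the $X_v$ form a smooth proper family and the $T_v$ form a relative divisor. The unobstructed points of the ball are the union of the closed analytic sets $\{h^0(lD_v)\ge2\}$, for $l$ sufficiently divisible. So either no point of the ball is obstructed, or almost all are. The assertion follows by connectedness.
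\end{proof}

\subsection{The connected components}
Let $v\in U_n$ have order $n$. Put $m=\operatorname{lcm}(m_1,\dots,m_k)$ and $r=n/m$. The class $mv$ has no residues and has order $r$. Thus $mv=mx$ in $\Lambda/n\Lambda$ for a unique $x\in\Lambda/r\Lambda$, and $x$ is primitive, that is, of order $r$. Define
\[
\sigma(v)=x^2/2\in\Z/r\Z .
\]

The monodromy group of the family of surfaces $J$ contains all isometries of $\Lambda$ of real spinor norm one. By Eichler's criterion we get the following fact, for which see \cite[Section~4]{dJF11} and \cite[Section~4]{Lan21}.
\begin{enumerate}
\item[(M)] For every $r\ge1$, the monodromy group is transitive on the primitive vectors $x\in\Lambda/r\Lambda$ with a given value of $x^2/2\in\Z/r\Z$.
\end{enumerate}

Let $\gamma$ be a simple loop avoiding the singular fibers, along which $\mathcal H$ has trivial monodromy, and let $e$ be a section of $\mathcal H$ along $\gamma$. We write $[\gamma\otimes e]\in\Lambda$ for the Mayer--Vietoris coboundary of $e$. It is the class of a torus lying over $\gamma$, and it is isotropic.

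\begin{lemma}\label{lem:components}
Two classes $v,v'\in U_n$ of order $n$, with the same $m_1,\dots,m_k$ and with $\sigma(v)=\sigma(v')$, lie in the same connected component.
\end{lemma}

\begin{proof}
We may assume that they lie over the same point of $U$, and by (M) that they have the same $x$. Moving $b_j$ along a loop fixes $\Lambda$ and the other residues, and it acts on $J_{b_j}[n]$ by the monodromy of $J$ along that loop. These monodromies fill $\operatorname{SL}_2(\Z)$, which is transitive on points of order $m_j$. So we may also assume that $v$ and $v'$ have the same residues $\eta_j$. Then
\[
v-v'\in r\Lambda/n\Lambda=\sum_j\tfrac n{m_j}\Lambda/n\Lambda .
\]

Let $\Pi\subset\pi_1(U)$ be the stabilizer of the $\eta_j$. It acts by affine maps on $v+\Lambda/n\Lambda$. By the previous paragraph, its linear parts fill the monodromy group of $\Lambda/n\Lambda$. It suffices to show that $\Pi$ contains the translations by $\frac n{m_j}\Lambda$ for every $j$.

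Write $\eta_j=\frac n{m_j}e$, with $e$ primitive in the stalk of $\mathcal H$. Topologically, $J$ is a fiber sum of $\chi$ rational elliptic surfaces. Hence there is a simple loop $\gamma$ through $b_j$, avoiding the other marked points, with trivial monodromy and such that the monodromy group on each side of it is $\operatorname{SL}_2(\Z)$. For every prime $p$, the sheaf $\mathcal H/p\mathcal H$ has no sections on either side. By Mayer--Vietoris, $[\gamma\otimes e]$ is therefore primitive.

Moving $b_j$ along $\gamma$ is the product of opposite Dehn twists along two parallel copies of $\gamma$. The monodromies of a torsor along these copies differ by its residue at $b_j$. So this element of $\Pi$ acts as the translation by $\pm\frac n{m_j}[\gamma\otimes e]$. By (M), its conjugates give the translations by $\frac n{m_j}y$ for all primitive isotropic $y\in\Lambda$. These vectors generate $\Lambda$, since $\Lambda$ is even and splits off a hyperbolic plane.
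\end{proof}

\subsection{Isotropic divisors on ruled surfaces}

\begin{lemma}\label{lem:ruled}
Let $P\to C$ be a $\PP^1$-bundle over a smooth projective curve, and let $D_P\equiv-\frac12K_{P/C}$ be a $\Q$-divisor of nonnegative degree on every section. Then $D_P$ is nef.

If $f_1,f_2$ are independent sections of a multiple of $D_P$, then the components of the level curves of $f_1/f_2$ are the leaves of a flat $\operatorname{PGL}_2$-connection on $P$ with finite monodromy. They are exactly the curves of degree zero for $D_P$.
\end{lemma}

\begin{proof}
A section $\Sigma$ has $\Sigma^2=2D_P\cdot\Sigma\ge0$, so nefness follows from \cite[Propositions~V.2.20 and~V.2.21]{Har77}. Since $D_P^2=0$, every component $\Gamma$ of a member of the pencil has $D_P\cdot\Gamma=0$. It is thus numerically proportional to $D_P$. Hence distinct components are disjoint, and $\Gamma^2=K_{P/C}\cdot\Gamma=0$.

By adjunction and the Hurwitz formula, $\Gamma$ is smooth and \'etale over $C$. After a finite \'etale base change, $P$ therefore has three disjoint sections and becomes a product. On the product, the curves of degree zero for $D_P$ are the fibers of the projection to $\PP^1$.
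\end{proof}

\section{A degeneration with Halphen tails}\label{sec:deg}

Fix $n\ge2$ and divisors $m_1,\dots,m_k\ge2$ of $n$.

\subsection{The special fiber}
For $0<|q|<1$, put
\[
E=\C^*/q^{n\Z},\qquad E'=\C^*/q^{\Z},\qquad \zeta=e^{2\pi i/n}.
\]
Let $\psi\colon E\to E'$ be the quotient map. We identify its kernel $G$ with $\Z/n\Z$ by means of the generator $q$. Put $H_E=\psi^{-1}(1)$. Its linear equivalence class is preserved by translations in $E[n]$, so $\psi^{-1}(\zeta^c)\sim H_E$ for all $c$.

Choose $a_1,\dots,a_\chi\in G$ with
\begin{equation}\label{eq:sum}
\sum_ia_i+\sum_j\frac n{m_j}=0,
\end{equation}
and let $n_i$ be the order of $a_i$. Choose distinct points $t_1,\dots,t_\chi,b_1,\dots,b_k\in\C$. Let $C\to\PP^1$ be the $G$-cover with monodromy $a_i$ at $t_i$ and $n/m_j$ at $b_j$; it is connected in all our applications. The surface
\[
S=(E\times C)/G
\]
is elliptic over $\PP^1$ with Jacobian $E\times\PP^1$. Its fiber over $t_i$ is $n_iF_i$, where $F_i=E/\langle a_i\rangle$. It is also a $G$-cover of $E'\times\PP^1$, and we write $H_S$ for the pullback of $\{1\}\times\PP^1$.

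The normal bundle $N_i$ of $F_i$ in $S$ has order $n_i$. It generates the kernel of $\Pic^0(F_i)\to\Pic^0(E)$, which is the subgroup $\mu_{n_i}$ of $F_i\simeq\Pic^0(F_i)$.

\begin{definition}
A \emph{tail} at $t_i$ is a pair $(R_i,H_i)$ with the following properties.
\begin{enumerate}
\item $R_i$ is the blow-up of $\PP^2$ at nine distinct points of a cubic identified with $F_i$, and the normal bundle of $F_i$ in $R_i$ is $N_i^{-1}$. Then $|n_iF_i|$ is a Halphen pencil, and we require its fibers to be irreducible.
\item $H_i$ is either the sum of the exceptional curves over a subset $Z_i$ of the nine points, or the class of the lines through one of them. In the second case we call the tail \emph{conic} and put $Z_i=\emptyset$.
\item The pullback of $H_i|_{F_i}$ to $E$ is linearly equivalent to $H_E$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:tails}
Let $Z_i\subset F_i$ have preimage in $|H_E|$, and suppose that it consists of one point, or of two points whose difference is not in $\mu_{n_i}$. Then there is a tail with this $Z_i$. If $n=2$ and $a_i=0$, there is a conic tail.
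\end{lemma}

\begin{proof}
The conditions prescribe the restriction map $\Pic(R_i)\to\Pic(F_i)$ on a primitive sublattice $M$. It is spanned by $K_{R_i}$ and the exceptional curves over $Z_i$, or by $K_{R_i}$ and $H_i$ in the conic case. Choose the plane embedding and the remaining points very generally subject to this. Then the kernel of the restriction map lies in $M$.

A component of a reducible fiber would give a class of square $-2$ in this kernel, orthogonal to $K_{R_i}$. The only candidates are $\pm(e_1-e_2)+jK_{R_i}$, where $e_1,e_2$ are two exceptional curves over $Z_i$. The hypothesis on $Z_i$ excludes them.
\end{proof}

Given a tail at each $t_i$, let $X_0$ be the union of $S$ and the $R_i$, glued along the $F_i$. Let $\widehat S$ be the blow-up of $S$ at $\bigcup Z_i$, with exceptional divisor $\mathcal E$, and put
\[
\widehat D=H_S+\beta F-\mathcal E,\qquad \beta=\frac1{2n}\sum_i|Z_i| .
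\]

\subsection{The smoothing}

\begin{proposition}\label{prop:smoothing}
The surface $X_0$ has a smoothing over a disc $\Delta$ whose fibers for $\epsilon\ne0$ are surfaces $X_{v(\epsilon)}$, where $v(\epsilon)\in U_n$ has residues of orders $m_1,\dots,m_k$. If $\kappa(\widehat S,\widehat D)\le0$, then $v(\epsilon)$ is obstructed for almost all $\epsilon$.
\end{proposition}

\begin{proof}
\emph{The base.} Blow up $\PP^1\times\Delta$ along the ideals $(t-t_i,\epsilon^{n_i})$. The special fiber is a line with $\chi$ further lines attached. At the $i$th node the total space is the quotient of $\{uu'=\epsilon\}$ by $\mu_{n_i}$, acting with opposite characters on $u$ and $u'$. Use these as orbifold charts, and put an orbifold structure of order $m_j$ along $\{b_j\}\times\Delta$. Call the result $\mathcal B\to\Delta$.

Near $F_i$, an $n_i$th root of the base coordinate turns each of $S$ and $R_i$ into a smooth family of genus one curves with a free action of $\mu_{n_i}$. The two central fibers are the $\mu_{n_i}$-covers of $F_i$ defined by $N_i$ and $N_i^{-1}$. Both are therefore identified with $E$, with inverse actions. In this way $X_0$ becomes a family of integral curves of genus one over $\mathcal B_0$.

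\emph{The Jacobian.} The Jacobians of $S$ and of the $R_i$ form a Weierstrass family over the coarse curve of $\mathcal B_0$. Its fundamental line bundle has degree zero on the main line and degree one on each of the others. This bundle extends over $\Delta$. Its positive powers have no $H^1$, so the Weierstrass coefficients extend as well. Choose the extension generally and shrink $\Delta$, so that the discriminant is squarefree for $\epsilon\ne0$. Let $\mathcal J\to\mathcal B$ be the resulting family.

\emph{The torsor.} On the fibers of $S$ and $R_i$, consider the smooth points $x$ with $nx\sim H_S$ and $nx\sim H_i$, respectively. By condition (3) they fit together to form a $\mathcal J[n]$-torsor over $\mathcal B_0$. Since $\mathcal J[n]$ is \'etale and $\mathcal B\to\Delta$ is proper, the torsor extends to $\mathcal B$ after shrinking $\Delta$, by proper base change. Let $v(\epsilon)$ be its class on the fiber over $\epsilon\neq0$.

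Let $\mathcal X$ be the twist of $\mathcal J$ by this torsor. The local groups act freely on it, since they do so over $\epsilon=0$. Thus $\mathcal X$ is a complex manifold, proper over $\Delta$. Its special fiber is the normal crossing divisor $X_0$, and its other fibers are the $X_{v(\epsilon)}$.

\emph{The isotropic class.} Let $\mathcal T\subset\mathcal X$ be the closure of the torsor. Locally it is the union of the zero section and the zeros of a division polynomial, so it is a relative Cartier divisor over $\mathcal B$. For a divisor $H$ of degree $n$ on a smooth genus one curve, the divisor $\{x:nx\sim H\}$ is linearly equivalent to $nH$. As all fibers of $R_i$ are irreducible, we get $\mathcal T|_{R_i}\sim nH_i+d_iF_i$ for some $d_i\in\Z$. On $S$, the divisor $\mathcal T$ is the pullback of $n$ torsion points of $E'$, so $\mathcal T|_S\sim_\Q nH_S$.

Let $\mathcal F\subset\mathcal X$ be the divisor over $\{t\}\times\Delta$ for a general $t$, and put
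\[
\mathcal D=\frac1n\Bigl(\mathcal T+\sum_id_iR_i\Bigr)+c\mathcal F,
\]
with $c$ chosen so that $\mathcal D$ restricts to $D_{v(\epsilon)}$ for $\epsilon\ne0$. We have $R_i|_{R_i}\sim-F_i$ and $R_i|_S=F_i$. Hence $\mathcal D|_{R_i}\sim_\Q H_i$ and $\mathcal D|_S\sim_\Q H_S+\beta'F$ for some $\beta'$. The equality
\[
0=\mathcal D^2\cdot X_0=2n\beta'-\sum_i|Z_i|
\]
gives $\beta'=\beta$.

\emph{Sections.} Let $l$ be sufficiently divisible. The direct image of $\OO_{\mathcal X}(l\mathcal D)$ on $\Delta$ is locally free, and its rank is the generic value of $h^0(lD_{v(\epsilon)})$. Its fiber at $0$ is the space of sections on $X_0$ that extend to a neighborhood. Let $f$ be such a section.

An exceptional curve $e\subset R_i$ over a point of $Z_i$ has normal bundle $\OO(-1)^{\oplus2}$ in $\mathcal X$, and $l\mathcal D\cdot e=-l$. If the extension of $f$ vanishes to order exactly $j$ along $e$, it gives a nonzero section of $\operatorname{Sym}^j(\OO(1)^{\oplus2})\otimes\OO(-l)$, so $j\ge l$. Therefore $f|_S$ has multiplicity at least $l$ at every point of $\bigcup Z_i$.

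If $f|_S=0$, then $f|_{R_i}$ is a section of $lH_i-F_i$. This class is negative on a nef class, namely on $H_i$ for a conic tail and on the class of a line otherwise. So $f=0$. It follows that $h^0(lD_{v(\epsilon)})\le h^0(\widehat S,l\widehat D)$ for all $\epsilon$ outside a discrete set depending on $l$. This proves the last assertion.
\end{proof}

\subsection{Changing the gluing}
Suppose that $a_1$ generates $G$ and that $\gcd(a_i,n)\le2$ for all $i$. Then the image of $\psi^{-1}(1)$ in $F_i$ is either one point or two points differing by $q$. By Lemma~\ref{lem:tails}, it is the set $Z_i$ of a tail.

For $\mathbf c\in(\Z/n\Z)^\chi$, reglue $R_i$ to $S$ by the translation by $\zeta^{c_i}$. Translations preserve $N_i$, so we again have a tail. Now $Z_i$ is the image of $\psi^{-1}(\zeta^{c_i})$. We call these the \emph{standard tails} for $\mathbf c$. We smooth them with the same family $\mathcal J$ for all $\mathbf c$, fix $\epsilon\neq0$, and write $v_{\mathbf c}$ for the resulting class.

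\begin{lemma}\label{lem:type}
The class $v_{\mathbf c}$ has order $n$, and
\[
\sigma(v_{\mathbf c})=\sigma(v_{\mathbf 0})\pm\sum_ia_ic_i\quad\text{in }\Z/r\Z,
\]
with a sign independent of $\mathbf c$.
\end{lemma}

\begin{proof}
Let $\gamma_i$ be a small positively oriented circle around $t_i$ on the main line, transported to the fiber of $\mathcal B$ over $\epsilon$. The sheaf $\mathcal H$ is constant along it, with stalk $H_1(E,\Z)$. Let $e$ be the class of the unit circle of $\C^*$, and put $y_i=[\gamma_i\otimes e]$. Then $y_i\cdot y_{i'}=0$ for all $i,i'$.

Regluing by $\zeta^{c_i}$ amounts to cutting the torsor along $\gamma_i$ and regluing it by $c_ie$ modulo $n$. So, up to a sign common to all $i$, it adds $c_iy_i$ to $v$, and hence to $x$.

The monodromy of $v_{\mathbf c}$ along $\gamma_i$ is the translation by $q^{\pm a_i}$, whose pairing with $e$ is $\pm a_i$ modulo $n$. Thus $mx\cdot y_i\equiv\pm ma_i\pmod n$, that is, $x\cdot y_i\equiv\pm a_i\pmod r$. Again the sign is common to all $i$. This gives the formula. Since $a_1$ is a unit, it also shows that $mv_{\mathbf c}$ has order $r$. The order of $v_{\mathbf c}$ is divisible by $m$ because of its residues, so it equals $mr=n$.
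\end{proof}

\section{Surfaces of index at least three}\label{sec:three}

In this section $n\ge3$. We first fix the $a_i$. Every element of $\Z/n\Z$ is the sum of a unit and an element $a$ with $\gcd(a,n)\le2$, as one checks modulo each prime power. So we can solve \eqref{eq:sum} in such a way that
\begin{itemize}
\item $a_1=1$, and $a_2=-1$ if $\chi\ge4$;
\item $a_1,\dots,a_{\chi-1}$ are units, and $s:=\gcd(a_\chi,n)\le2$.
\end{itemize}
Put $w_i=1/n_i$. Thus $w_i=1/n$ for $i<\chi$ and $w_\chi=s/n\le\frac12$. For the standard tails we have $\beta=\frac12\sum w_i$. Write $z_i=\zeta^{c_i}$, and define the \emph{weight} of $z\in\PP^1$ as the sum of the $w_i$ with $z_i=z$.

\subsection{The obstruction to semiampleness}

\begin{definition}
We call $\mathbf c$ \emph{admissible} if every $z$ has weight at most $\beta$, the $z_i$ take at least three values, and, when $\chi\ge4$, two of the $z_i$ coincide.
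\end{definition}

\begin{proposition}\label{prop:riccati}
Assume that $(\chi,n)\ne(3,3)$ and that $\mathbf c$ is admissible. For almost all $t_1,\dots,t_\chi$ and $q$, the standard tails satisfy $\kappa(\widehat S,\widehat D)\le0$.
\end{proposition}

\begin{proof}
\emph{Step 1: passage to a nodal cubic.} Let $\nu_i$ be the monomial valuation on $E'\times\PP^1$ with $\nu_i(z-z_i)=1$ and $\nu_i(t-t_i)=n_i$. For $l$ sufficiently divisible, the $G$-invariant sections of $l\widehat D$ form the space
\[
V_l(q)=\bigl\{f\in H^0\bigl(\OO_{E'}(l\cdot[1])\boxtimes\OO_{\PP^1}(l\beta)\bigr):\nu_i(f)\ge l\text{ for all }i\bigr\}.
\]
The section ring is integral over its ring of invariants. So it suffices to show that $\dim V_l(q)\le1$ for all $l$.

The curves $E'$ form the Tate family, whose fiber at $q=0$ is $\PP^1$ with $0$ and $\infty$ identified. By semicontinuity, it suffices to show that $\dim V_l(0)\le1$ for almost all $(t_i)$. The elements of $V_l(0)$ are the polynomials $f(z,t)$ of bidegree at most $(l,l\beta)$ such that $\nu_i(f)\ge l$ for all $i$ and such that $f/(z-1)^l$ has the same restriction to $z=0$ and to $z=\infty$.

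\emph{Step 2: a ruled surface.} Let $P\to C$ be obtained from $\PP^1\times C$ by elementary transformations at all points $(z_i,x)$ with $x$ over $t_i$. The elements of $V_l(0)$ give sections of $lD_P$ for a $\Q$-divisor $D_P\equiv-\frac12K_{P/C}$. A rational function $z=\varphi(t)$ of degree $d$ gives a section $\Sigma_\varphi$ of $P$ with
\begin{equation}\label{eq:degree}
\frac1n\,D_P\cdot\Sigma_\varphi=d+\beta-\sum_{\varphi(t_i)=z_i}w_i .
\end{equation}
If $d=0$, this is nonnegative by admissibility.

The functions of degree $d\ge1$ depend on $2d+1$ parameters, and each takes a given value at finitely many points. So for almost all $(t_i)$, the sum in \eqref{eq:degree} has at most $2d+1$ terms. It is then at most $(2d+s)/n\le d$, and \eqref{eq:degree} is positive.

A section of negative degree for $D_P$ has negative square. It would be unique, hence $G$-invariant, hence of the form $\Sigma_\varphi$. So there is none, and Lemma~\ref{lem:ruled} applies.

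\emph{Step 3: a Riccati equation.} Suppose that $f_1,f_2\in V_l(0)$ are independent, and put $g=f_1/f_2$. The sections $z=0$ and $z=\infty$ have positive degree for $D_P$, so neither $f_1$ nor $f_2$ vanishes along them. Therefore
\begin{equation}\label{eq:glue}
g(0,t)=g(\infty,t).
\end{equation}

The connection given by Lemma~\ref{lem:ruled} is $G$-invariant. It descends to a Riccati equation in $(z,t)$ which is regular outside the $t_i$. Over $t_i$, use coordinates $u,y$ on $P$ with $t-t_i=u^{n_i}$ and $z-z_i=uy$. The connection is $dy/du=\alpha_0+\alpha_1y+\alpha_2y^2$ with $\alpha_j(u)$ holomorphic, which gives
\[
n_i(t-t_i)\frac{dz}{dt}=u^2\alpha_0+(1+u\alpha_1)(z-z_i)+\alpha_2(z-z_i)^2 .
\]
The equation is therefore
\begin{equation}\label{eq:riccati}
\frac{dz}{dt}=\sum_i\frac{A_i(z)}{t-t_i},\qquad \sum_iA_i=0,\quad A_i(z_i)=0,\quad A_i'(z_i)=w_i,
\end{equation}
where the $A_i$ are polynomials of degree at most two, that is, elements of $\mathfrak{sl}_2$. Its monodromy group $\Gamma\subset\operatorname{PGL}_2(\C)$ is finite, and it is generated by local monodromies of orders $n_1,\dots,n_\chi$.

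We claim that $\Gamma$ has no fixed point on $\PP^1$. Otherwise it is cyclic and has two fixed points. These give two rational solutions of \eqref{eq:riccati}, for which \eqref{eq:degree} vanishes. By Step~2 they are constants of weight $\beta$. The total weight is $2\beta$, so the $z_i$ take only two values, against admissibility.

\emph{Step 4: the case $\chi\ge4$.} Suppose that for some $l$ we have $\dim V_l(0)\ge2$ for a set of $(t_i)$ of positive measure. Then this holds for all $(t_i)$. On a suitable small open set we can choose $f_1$ and $f_2$, and hence the $A_i$, holomorphically in $(t_i)$.

View \eqref{eq:riccati} as a Fuchsian system with traceless residues $A_i$. Their eigenvalues are $\pm w_i/2$, so the system is nonresonant. For almost all parameters its monodromy is finite and irreducible. The traces of the monodromy are holomorphic and take values in a countable set almost everywhere, so they are constant. Thus the family is isomonodromic, and it satisfies Schlesinger's equations up to conjugation \cite{Bol97}. This means that there are matrices $C_j$ with
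\[
\frac{\partial A_i}{\partial t_j}=\Bigl[\frac{A_j}{t_j-t_i}+C_j,\ A_i\Bigr]\qquad(i\ne j).
\]

The point $z_i$ corresponds to a constant eigenvector $e_i$ of $A_i$, with a constant simple eigenvalue. So the left side kills $e_i$, and it follows that $A_j/(t_j-t_i)+C_j$ preserves the line $\C e_i$. Take $i\ne i'$ with $z_i=z_{i'}$ and subtract. We find that $A_j$ preserves this line for every $j\ne i,i'$. So do $A_i$ and $A_{i'}$. Hence $\Gamma$ has a fixed point, contradicting Step~3.

\emph{Step 5: the case $\chi=3$.} If $n\ge6$, then $\Gamma$ is a noncyclic finite subgroup of $\operatorname{PGL}_2(\C)$ with an element of order at least six, so it is dihedral. Its generators have order at least three, so they all lie in the cyclic subgroup of rotations. This is absurd.

If $n=4$ and $s=2$, then $z_3$ has weight $\beta$. By \eqref{eq:degree} and Lemma~\ref{lem:ruled}, the constant $z_3$ solves \eqref{eq:riccati}. This contradicts Step~3.

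It remains to treat $n\in\{4,5\}$ with $s=1$. Any three elements of $\Z/n\Z$ then form an arithmetic progression whose difference is a unit. After renumbering, $z_2=\omega z_1$ and $z_3=\omega^2z_1$ for a primitive $n$th root of unity $\omega$.

The polynomials $(z-z_i)^2$ are linearly independent, so the conditions in \eqref{eq:riccati} determine the $A_i$. As the $w_i$ are equal, the vector field $A_1$ is invariant under the involution of $\PP^1$ that fixes $z_1$ and exchanges $z_2$ and $z_3$. Its second zero $z^*$ is the other fixed point of this involution. Thus
\[
\frac2{z^*-z_1}=\frac1{z_2-z_1}+\frac1{z_3-z_1},\qquad\text{so}\qquad \varrho:=\frac{z^*}{z_1}=\omega\Bigl(2-\frac3{\omega+2}\Bigr).
\]
The norm of $\omega+2$ is $5$ or $11$. Hence $\varrho$ is not an algebraic integer, and in particular not a root of unity.

Near $t_1$, equation \eqref{eq:riccati} has a first integral $h=(t-t_1)M_t(z)^n$, where $M_t$ is a holomorphic family of M\"obius transformations and $M_{t_1}(z)=(z-z^*)/(z-z_1)$. The function $g$ is a nonconstant rational function of $h$. We have
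\[
h(0,t)=\varrho^n(t-t_1)+\cdots,\qquad h(\infty,t)=(t-t_1)+\cdots .
\]
Comparing the first nonconstant terms in \eqref{eq:glue} shows that $\varrho$ is a root of unity, a contradiction.
\end{proof}

\subsection{Reaching every component}

\begin{proposition}\label{prop:three}
Assume that $n\ge3$ and $(\chi,n)\ne(3,3)$. Every connected component of $U_n$ consisting of classes of order $n$ with residues of orders $m_1,\dots,m_k$ contains an obstructed class.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:components} and~\ref{lem:type}, there is $\tau\in\Z/r\Z$ such that the component contains $v_{\mathbf c}$ whenever $\sum a_ic_i\equiv\tau\pmod r$. If we find an admissible solution $\mathbf c$, then Propositions~\ref{prop:smoothing} and~\ref{prop:riccati} finish the proof. There are finitely many $\mathbf c$, so $(t_i)$ and $q$ can be chosen for all of them in advance. Lift $\tau$ to $\Z/n\Z$.

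\emph{The case $\chi\ge4$.} Put $N=2n\beta=\chi+s-1\ge4$. Choose $c_3,\dots,c_\chi\in\{0,1\}$ so that the sum of the $nw_i$ is $\lfloor N/2\rfloor-1$ over the indices with $c_i=0$, and $\lceil N/2\rceil-1$ over those with $c_i=1$. The equation $\sum a_ic_i=\tau$ now prescribes $d=c_1-c_2$.

If $d=0$, take $c_1=c_2=2$. If $d\neq0$, take for $(c_1,c_2)$ one of $(d,0)$ and $(0,-d)$ in which no entry equals $1$; this is possible because $n\ge3$. In both cases there are three values, one of them is repeated, and each has weight at most $N/2n=\beta$.

\emph{The case $\chi=3$.} Here $\mathbf c$ is admissible as soon as its entries are distinct. The equation $\sum a_ic_i=\tau$ has $n^2$ solutions. Of these, $n$ have $c_1=c_3$, $n$ have $c_2=c_3$, and at most $sn$ have $c_1=c_2$. So there is an admissible solution if $n>2+s$.

This leaves $n=4$ and $s=2$. If $k\ge1$, then $r\le2$, and one of $(1,2,0)$ and $(1,3,0)$ solves the congruence modulo $r$. If $k=0$, then $(a_i)=(1,1,2)$. The triples $(1,3,0)$, $(2,3,0)$ and $(1,2,0)$ give $\tau=0$, $1$ and $3$.

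\emph{The remaining component.} Let $\chi=3$, $n=4$, $k=0$ and $\tau=2$. Start from $\mathbf c=(1,1,0)$, and let $\theta_c$ be a section of $\OO_E(H_E)$ with divisor $\psi^{-1}(\zeta^c)$. The function $\theta_2/\theta_0$ changes sign under translation by $q$. Hence the zeros of $\theta_\pm=\theta_0\pm\lambda\theta_2$ are invariant under $q^2$.

We deform $Z_3$ to the image in $F_3$ of the zeros of $\theta_+$, and deform the tail $R_3$ with it. The construction of Proposition~\ref{prop:smoothing} works over a small polydisc with coordinates $(\lambda,\epsilon)$, so the smoothings stay in the same component of $U_4$. It suffices to show that $\kappa(\widehat S,\widehat D)\le0$ for almost all $\lambda$.

Let $x_1,x_2\in C$ lie over $t_1,t_2$, let $x_\pm$ be the two points over $t_3$, and put $Z=\psi^{-1}(\zeta)$. The \'etale cover of $\widehat S$ induced by $E\times C\to S$ is the blow-up of $E\times C$ at $Z\times\{x_1,x_2\}$ and at $\{\theta_\pm=0\}\times\{x_\pm\}$. On it, the pullback of $\widehat D$ is $\Q$-linearly equivalent to the strict transform $Y$ of
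\[
Z\times C+E\times\{x_+\}+E\times\{x_-\}.
\]
The curve $Y$ is connected and has degree zero on each of its components. If $\kappa(Y)>0$, then a multiple of $Y$ is supported on a fiber of a fibration and is proportional to that fiber. In that case $\OO_Y(Y)$ is torsion.

The bundle $\OO_Y(Y)$ is trivialized by $\theta_\pm$ on the component $E\times\{x_\pm\}$. On $\{p\}\times C$, it is the fiber of $\OO_E(H_E)$ at $p$ tensored with $\OO_C(x_++x_--x_1-x_2)$, and the second factor does not depend on $p\in Z$. Consider the cycle formed by $E\times\{x_\pm\}$, $\{p\}\times C$ and $\{qp\}\times C$. If $\OO_Y(Y)$ is torsion, then
\[
\frac{\theta_+(p)\,\theta_-(qp)}{\theta_-(p)\,\theta_+(qp)}=\Bigl(\frac{\theta_0(p)+\lambda\theta_2(p)}{\theta_0(p)-\lambda\theta_2(p)}\Bigr)^2
\]
is a root of unity. Since $\theta_0(p)$ and $\theta_2(p)$ are nonzero, this holds for only countably many $\lambda$.
\end{proof}

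\section{Surfaces of index at most two}\label{sec:two}

\subsection{At most three double fibers}

\begin{proposition}\label{prop:mds}
Let $X$ be a surface over a point of $U$, with $\rho(X)=2$, index at most two and $k\le3$ multiple fibers. Then $X$ is a Mori dream surface.
\end{proposition}

\begin{proof}
A divisor of degree two on the generic fiber defines an involution $\iota$ of $X$. The quotient $Y=X/\iota$ is a $\PP^1$-bundle over $\PP^1\setminus b$. Over a neighborhood of $b_j$, it is the quotient of $\PP^1\times\Delta$ by $(z,u)\mapsto(-z,-u)$, because translation by a point of order two acts nontrivially on a pencil of degree two.

Thus $\rho(Y)=2$, and $Y$ has $2k$ ordinary double points. Its minimal resolution is a rational surface with $K^2=8-2k>0$. By Riemann--Roch its anticanonical class is big, so it is a Mori dream surface \cite{TVV11}. Hence $\Nef(Y)$ is generated by two semiample classes.

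The map $X\to Y$ is finite, $\rho(X)=\rho(Y)$ and $h^1(\OO_X)=0$. So $\Nef(X)$ is the pullback of $\Nef(Y)$, and every nef divisor on $X$ is semiample.
\end{proof}

\subsection{At least four double fibers}

\begin{proposition}\label{prop:two}
If $k\ge4$, the classes in $U_2$ with all residues nonzero form a connected component which contains an obstructed class.
\end{proposition}

\begin{proof}
Here $r=1$, so connectedness follows from Lemma~\ref{lem:components}. Take $a_2\equiv k\pmod2$ and $a_i=0$ for $i\ne2$. The double cover $C$ does not depend on $t_1$. It has genus at least one, and at least two when $k$ is odd.

Let $\phi\colon E\to\PP^1$ be the map given by $|H_E|$, normalized by $\phi(qp)=-\phi(p)$ and $\phi^{-1}(0)=H_E$. At $t_1$, take a tail with $Z_1=\phi^{-1}(w)$ for a general $w$. If $k$ is odd, take a tail at $t_2$ for which $Z_2$ is the image of $H_E$. Take conic tails at all other points. These tails exist by Lemma~\ref{lem:tails}.

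Let $x,\bar x\in C$ lie over $t_1$. Put $\Xi=0$ if $k$ is even, and let $\Xi$ be the point over $t_2$ if $k$ is odd. Let $P_x\to C$ be obtained from $\PP^1\times C$ by elementary transformations at $(w,x)$, at $(-w,\bar x)$ and, if $k$ is odd, at $(0,\Xi)$. On the blow-up of $E\times C$, the pullback of $\widehat D$ is also the pullback of a $\Q$-divisor $D_P\equiv-\frac12K_{P_x/C}$. By Proposition~\ref{prop:smoothing}, it suffices to find $x$ with $\kappa(P_x,D_P)\le0$.

The graph of a map $C\to\PP^1$ of degree $d$ through $j$ of the two or three centers has degree $d+1+\frac12\deg\Xi-j$ for $D_P$. This is nonnegative, since $j\le1$ when $d=0$, and $d\ge2$ otherwise. By Lemma~\ref{lem:ruled}, if $\kappa(P_x,D_P)>0$, then $P_x$ is a flat bundle with finite monodromy. There are only countably many such bundles over $C$. Each of them has at most countably many sections whose normal bundle has no global sections, because such sections are isolated points of the Hilbert scheme.

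On $P_x$, the constant section $w$ has normal bundle $\OO_C(\bar x-x+\Xi)$. For general $x$ this bundle has no sections. When $k$ is even, it is nontrivial of degree zero. When $k$ is odd, the divisor $\bar x+\Xi$ does not belong to the hyperelliptic pencil and so does not move. As $x$ varies, these normal bundles take uncountably many values in $\Pic(C)$. Hence some $P_x$ does not have finite monodromy.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The very general tuples form a subset of full measure in $U$, and any two of them are conjugate under $\operatorname{Aut}(\C)$. The assertions are invariant under such conjugation. It is therefore enough to prove them for almost all points of $U$.

For almost all points, $\rho(J)=2$ by \cite{Cox90}, and then $\rho(X)=2$ by the Shioda--Tate formula. If $n\le2$ and $k\le3$, Proposition~\ref{prop:mds} shows that $X$ is a Mori dream surface.

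In the other cases, either $n\ge3$, or $n=2$ and $k\ge4$. Write $X=X_v$ with $v\in U_n$ of order $n$. By Proposition~\ref{prop:three} or~\ref{prop:two}, the component of $v$ contains an obstructed class. The covers $U_n$ have countably many components in all. So by Lemma~\ref{lem:spread}, over almost all points of $U$, every such $v$ is obstructed.

Let $D$ be a positive integral multiple of $D_v$. Then $h^0(lD)\le1$ for all $l\ge1$. The classes $F$ and $D$ span the closure of the positive cone of $X$. They are thus pseudoeffective, and neither is big. Since $\rho(X)=2$, they span $\NE(X)$. This cone is its own dual, so it is also $\Nef(X)$. This proves (b). The nef divisor $D$ is not semiample, so $X$ is not a Mori dream surface, which completes the proof of (a).
\end{proof}

\end{document}
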